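\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Rstar}{R^{*}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\LPany}{\mathrm{LP}^{\mathrm{any}}}
\newcommand{\rpp}{\rho^{\mathrm{pp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Vh}{\widehat V}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\setlist[enumerate]{label=(\roman*),leftmargin=*}

\title{The Exact Cost of Coarse Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A seller offers $k$ identical units to heterogeneous buyers using at most $L$ posted prices. We determine, for every $L$, the share of optimal revenue she can guarantee in a large market. It equals $M/(M+1)$, where $M$ is the expected number of uniform draws from $[0,1]$ needed for their sum to exceed $L-1$. Three prices guarantee $82.4\%$ and four guarantee $87.0\%$; the exact share was previously known only for one and two prices. If losing any buyer costs at most a fraction $\eps$ of optimal revenue and stock is large, the worst-case ratio exceeds its limit by an amount of exact order $1/k+\log(1+k\eps)$. The limiting guarantee therefore holds as stock grows if and only if $k\eps\to0$. It also holds when an adversary chooses the order of arrivals.
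\end{abstract}

\section{Introduction}

A short price list forces a seller to treat unlike customers alike. When stock is limited, this is costly: a customer who is grouped with weaker buyers takes more of the stock for each dollar she spends. We ask exactly how much revenue this can cost, and how large a market must be for the answer to apply.

We work in the model of \citet{JL26b}. A seller has $k$ units and faces unit-demand buyers with independent private values. She assigns each buyer one of at most $L$ prices and serves higher prices first. A market is $\eps$-large if no buyer's departure lowers optimal revenue by more than a fraction $\eps$. Jin and Li show that, as $\eps\to0$ and then $k\to\infty$, the worst-case ratio of optimal revenue to $L$-price revenue tends to a constant $C_L^\star$. They find $C_1^\star=2$ and $C_2^\star=1+1/e$, and place $C_L^\star$ between $1+1/(2L-1)$ and $1+1/(2L-2)$ for $L\ge3$. They leave four questions open: the value of the constant, the amount of competition needed relative to stock, the sharpness of their bound at a fixed stock, and the role of service priority.

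Our main result answers the first two. Let $m(t)$ be the expected number of independent uniform draws from $[0,1]$ needed for their sum to exceed $t$. For each $L$, all sufficiently large $k$, and every $\eps\in(0,1]$, the worst-case ratio is
\[
1+\frac1{m(L-1)}+\Theta_L\!\left(\frac1k+\log(1+k\eps)\right)
\]
(Theorem~\ref{thm:main}). Thus $C_3^\star=1+1/(e^2-e)$ and $C_4^\star=1+1/(e^3-2e^2+e/2)$. The earlier finite-market bound had an error of order $k^{-1/2}+(k\eps)^{1/3}$ and required $k\eps$ to be small. Both terms improve, and the new rates are optimal.

The other two questions also have definite answers. The earlier fixed-stock bound is never sharp (Proposition~\ref{prop:fixed}). Service priority has no value in the worst-case limit, since the same constant is guaranteed under every arrival order (Theorem~\ref{thm:order}). We also determine the loss up to absolute constants for all $k$, $L$, and $\eps$ (Theorem~\ref{thm:uniform}).

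The constant comes from the placement of price boundaries. A seller who does not want to favor any shape of demand should move each boundary at a speed equal to the width of the group below it. This rule is a delay equation, and its solution is $m$. The hardest demand is built from $m$ and its reflection. For that demand, the cost of pooling counts the steps of a random walk that miss every boundary, and each boundary can meet only one step.

The rate $1/k$ has a different source. Purchases fluctuate by about $\sqrt k$ units, but the seller can insure against this by lowering her last price to admit more buyers. If the required discount is small, the insurance is cheap. If it is large, the excluded buyers have low values, and excluding them has already freed enough stock to absorb the fluctuations.

\subsection{Related literature}

The closest work is \citet{JL26b}, and we use its framework throughout. The auxiliary market, its price plans, and the description of $C_L^\star$ by inventory savings are due to that paper. So are the use of a randomly shifted (there, equally spaced) grid, the link between removal losses and marginal revenue, the thinning of demand, and the premium-and-baseline form of the hard markets. We add the optimal grid and the worst-case profile, a linear bound on implementation losses, a second-order analysis of inventory risk, and the matching perturbed markets.

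For one price, \citet{JL26a} obtain the ratio $2+O(k^{-1/2})$, and about $2.47$ at $k=1$, under a stronger large-market assumption that bounds each buyer's stand-alone revenue. Without any such assumption, \citet{AHNPY19} and \citet{JLQTX19} study the single-item gap, and \citet{JJLZ22} show that the gap with $k$ units is of order $\log k$. That result is the case $L=\eps=1$ of Theorem~\ref{thm:uniform}. \citet{MS06} and \citet{BCW22} compare uniform and discriminatory pricing across market segments.

With two prices, our boundary problem is the minimax-regret pricing problem of \citet{BS08}, whose value is $1/e$. Limits on the number of thresholds or prices also appear in prophet inequalities for welfare \citep{PST22,Huang26}, where the limit restricts changes over time or across copies of an item. Our treatment of uncertain sales starts from the ex-ante methods of \citet{CHMS10}, \citet{Yan11}, and \citet{Alaei14}. For arbitrary arrivals we leave some stock in reserve, as in \citet{HKS07}.

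\section{Model}

There are $k\ge1$ identical units and finitely many risk-neutral buyers, each wanting one unit. Values $v_i\ge0$ are independent, with known distributions $F_i$ of finite mean. Write $\Rstar(F)$ for the optimal expected revenue of a Bayesian incentive-compatible, interim individually rational mechanism.

\subsection{Prices and service order}

Before values are drawn, the seller assigns each buyer a price or makes her no offer. A buyer accepts if her value is at least her price. Accepting buyers are served in decreasing price order until stock runs out. Let $\LP_L(F)$ be the supremum expected revenue with at most $L$ distinct prices, and $\LP_\infty(F)$ the supremum with no limit. Let $\LPany_L(F)$ be the supremum with $L$ prices when the service order is instead chosen by an adversary who sees all prices and values. Then $\LPany_L\le\LP_L\le\LP_\infty\le\Rstar$.

\subsection{Demand and competition}

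Put $D_i(p):=\Pr(v_i\ge p)$. The revenue curve is $R_i(q):=q\sup\{p:D_i(p)\ge q\}$ for $q\in(0,1]$, with $R_i(0):=0$. A distribution is \emph{regular} if $R_i$ is concave. It is \emph{quasi-regular} if $R_i(q)/(1-q)$ is nondecreasing on $[0,1)$, a weaker condition \citep{FJ25}.

\begin{definition}[Large markets]
For $\eps\in(0,1]$, the class $\cF_k(\eps)$ consists of the quasi-regular markets with stock $k$ and $\Rstar(F)>0$ in which every removal loss $\Delta_i:=\Rstar(F)-\Rstar(F_{-i})$ is at most $\eps\Rstar(F)$. The worst-case ratios are
\[
\rho_L(k,\eps):=\sup_{F\in\cF_k(\eps)}\frac{\Rstar(F)}{\LP_L(F)},
\qquad
\rpp_L(k,\eps):=\sup_{F\in\cF_k(\eps)}\frac{\LP_\infty(F)}{\LP_L(F)}.
\]
\end{definition}

The case $\eps=1$ imposes no restriction on competition. All our examples are regular, so every result also holds for the regular subclass.

Let $\bar R_i$ be the least concave majorant of $R_i$, and put $Y_i:=(\bar R_i'(U_i))_+$ for independent uniform quantiles $U_i$. By \citet{Myerson81}, $\Rstar$ is the expected sum of the $k$ largest $Y_i$, padding with zeros. If $T_i$ is the $k$-th largest among the other buyers, it follows that
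\begin{equation}\label{eq:pivotal}
\Delta_i=\E(Y_i-T_i)_+.
\end{equation}

\section{The Exact Inventory Cost of Pooling}\label{sec:aux}

We begin with the deterministic auxiliary market of \citet{JL26b}. Each buyer there has a budget, which she spends at any price up to her value.

\subsection{Profiles and plans}

Line up the budget dollars in decreasing order of their owners' values. Let $u(x)$ be the reciprocal of the value at rank $x$, which is the inventory used per dollar at that value. Formally, a \emph{profile with capacity $K$} is a positive, nondecreasing, left-continuous step function $u$ on $(0,B]$ with $\int_0^Bu\le K$.

A \emph{plan} chooses boundaries $0=b_0\le b_1\le\dots\le b_L=b\le B$ and charges $p_\ell=1/u(b_\ell)$ on each nonempty block $(b_{\ell-1},b_\ell]$. It collects $b$ dollars and needs
\[
N:=\sum_{\ell=1}^Lu(b_\ell)(b_\ell-b_{\ell-1})
\]
units. Let $V_L(u,K)$ be the supremum of $b$ over plans with $N\le K$. The constant of Jin and Li is $C_L^\star=\sup B/V_L(u,K)$, taken over all profiles.

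\subsection{The sharp constant}

Let $\nu$ be the renewal measure of the uniform distribution on $[0,1]$. Thus $\nu(I)$ is the expected number of partial sums of independent uniform draws that lie in $I$, counting the empty sum at zero. Then $m(t)=\nu([0,t])$ for $t\ge0$, and we set $m(t)=0$ for $t<0$. Conditioning on the first draw gives
\begin{equation}\label{eq:renewal}
m(t)=1+\int_{t-1}^tm\quad(t\ge0),
\qquad
m'(t)=m(t)-m(t-1)\ge1\quad(\text{a.e. }t>0).
\end{equation}
The inequality $m(t)-m(t-1)\ge1$ holds for all $t\ge0$, because some partial sum lies in $(t-1,t]$. Wald's identity gives $m(t)\le2t+2$. Solving~\eqref{eq:renewal} and applying the renewal theorem \citep[Chapter~XI]{Feller71} give the classical formulas
\[
m(t)=\sum_{i=0}^{\lfloor t\rfloor}\frac{(-1)^i(t-i)^ie^{t-i}}{i!}=2t+\frac23+o(1)\qquad(t\to\infty).
\]
Throughout the paper,
\[
j:=L-1,\qquad M:=m(j)\in[1,2L],\qquad C_L:=1+\frac1M,\qquad y(t):=\frac{m(t)}M.
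\]

\begin{proposition}[The exact auxiliary ratio]\label{prop:aux}
For every $L\ge1$, $C_L^\star=C_L$.
\end{proposition}

\subsection{Placing the boundaries}

Fix a scale $V$, a shift $s\in(0,1)$, and an endpoint $b\in[V,B]$. The \emph{shifted plan} has the $j$ interior boundaries $Vy(s),Vy(s+1),\dots,Vy(s+j-1)$. Write $N_0(s)$ for the inventory needed by its first $j$ blocks, and put $d(s):=1-y(s+j-1)$. Its total requirement is
\begin{equation}\label{eq:shifted}
N=N_0(s)+u(b)\bigl(Vd(s)+b-V\bigr).
\end{equation}
By~\eqref{eq:renewal}, the block ending at $Vy(t)$ has width $Vy'(t)$. For $s$ uniform on $(0,1)$, therefore,
\begin{equation}\label{eq:average}
\E N_0(s)=\int_0^ju(Vy(t))\,Vy'(t)\,dt=\int_{V/M}^Vu,
\qquad
\E d(s)=1-\frac{M-1}M=\frac1M.
\end{equation}
On average, pooling in the first $j$ blocks costs no more than serving the same range at individual values.

\begin{proof}[Proof of the upper bound in Proposition~\ref{prop:aux}]
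Take $b=V=B/C_L$, so that $B-b=b/M$. By~\eqref{eq:shifted} and~\eqref{eq:average}, some shift satisfies
\begin{equation}\label{eq:goodplan}
N\le\int_0^bu+(B-b)u(b)\le\int_0^Bu\le K.\qedhere
\end{equation}
\end{proof}

\subsection{The hardest profile}

Define a continuous nonincreasing function $\theta$ on $(0,1]$ by
\[
\theta(x):=1\quad(x\le1/M),\qquad\theta(y(t)):=y(j-t)\quad(0\le t\le j).
\]
It will measure the inventory saved per dollar relative to a price of one. Put $A:=\int_0^1\theta$. Let $S_h$ be the supremum area of a union of $h$ rectangles of the form $(0,x]\times(0,\theta(x)]$, with $S_0=0$. This is the saving that $h$ prices can capture. Write $S:=S_j$.

\begin{lemma}[Uncaptured savings]\label{lem:paths}
We have $A-S=1/M$. If $j\ge1$, then $S_{j-1}\le S-1/M^2$.
\end{lemma}

\begin{proof}
For $j=0$, we have $\theta\equiv1$ and $M=1$. Let $j\ge1$, and let $\tilde\nu$ be the image of $\nu$ under $t\mapsto j-t$. Map a point $(x,x')\in(0,1]^2$ to
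\[
\alpha:=\min\{t\ge0:y(t)\ge x\},\qquad\beta:=j-\min\{t\ge0:y(t)\ge x'\}.
\]
This sends $M^2$ times Lebesgue measure to $\nu\otimes\tilde\nu$ on $[0,j]^2$. The region under $\theta$ corresponds to $\{\alpha\le\beta\}$. The rectangle with corner at $x=y(t)$ corresponds to $\{\alpha\le t\le\beta\}$. Corners with $x<1/M$ are dominated by the corner at $y(0)$. Hence, if the corners indexed by a finite set $T\subset[0,j]$ cover area $\sigma(T)$, then
\begin{equation}\label{eq:miss}
M^2\bigl(A-\sigma(T)\bigr)=(\nu\otimes\tilde\nu)\{\alpha<\beta:[\alpha,\beta]\cap T=\emptyset\}.
\end{equation}
The diagonal is null, since the only atoms of $\nu$ and $\tilde\nu$ are at $0$ and $j$, respectively.

A \emph{path} is a sequence $0=z_0<z_1<\dots<z_n=j$ with all steps shorter than one. Let $\pi$ be Lebesgue measure in $(z_1,\dots,z_{n-1})$, summed over $n$. A path with one marked step $[\alpha,\beta]$ consists of a walk forward from $0$ to $\alpha$ and a walk backward from $j$ to $\beta$. Summing over the lengths of both walks gives, for measurable $\varphi\ge0$,
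\begin{equation}\label{eq:marked}
\int\sum_{i=1}^n\varphi(z_{i-1},z_i)\,d\pi=\iint_{0<\beta-\alpha<1}\varphi(\alpha,\beta)\,d\nu(\alpha)\,d\tilde\nu(\beta).
\end{equation}
In particular, $\int n\,d\pi\le M^2$. The total mass of $\pi$ is $|\pi|=\nu((j-1,j))=m(j)-m(j-1)\ge1$.

On almost every path, each point of $T$ lies in exactly one closed step. If $|T|\le h$, at least $n-h$ steps therefore miss $T$. Equations~\eqref{eq:miss} and~\eqref{eq:marked} give
\begin{equation}\label{eq:count}
M^2\bigl(A-\sigma(T)\bigr)\ge\int(n-h)\,d\pi.
\end{equation}
Now take $T_s=\{s,s+1,\dots,s+j-1\}$ with $s\in(0,1)$. Every closed subinterval of $[0,j]$ of length at least one meets $T_s$, and no step contains two of its points. So~\eqref{eq:count} is an equality for $T_s$ and $h=j$. Thus $\sigma(T_s)=S$ for every $s$. Averaging as in~\eqref{eq:average},
\[
S=\int_0^j\theta(y(t))\,y'(t)\,dt=\int_{1/M}^1\theta=A-\frac1M.
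\]
Finally, \eqref{eq:count} with $h=j-1$ gives $M^2(S-S_{j-1})\ge|\pi|\ge1$.
\end{proof}

\begin{proof}[Proof of the lower bound in Proposition~\ref{prop:aux}]
We use the embedding of \citet[Proposition~A.1]{JL26b}. Round $\theta$ down to a nonincreasing, left-continuous step function $0\le\tilde\theta<1$ with integral $A-\delta$, where $\delta<1/M$. Put $B=C_L-\delta$. Let $u=1-\tilde\theta$ on $(0,1]$ and $u=1$ on $(1,B]$. By Lemma~\ref{lem:paths}, $K:=\int_0^Bu=1-S$. A plan ending at $b>1$ has at most $j$ boundaries in $(0,1]$, so it needs $N\ge b-S>K$. Thus $V_L\le1$. Let $\delta\downarrow0$.
\end{proof}

\section{Revenue Guarantees at Every Market Size}

We now state the results for buyers with private values. The main theorem follows from a revenue bound, proved in Section~\ref{sec:upper}, and from examples constructed in Section~\ref{sec:lower}.

\subsection{The limit and the distance from it}

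\begin{theorem}[The exact cost of coarse prices]\label{thm:main}
For every $L\ge1$ there are constants $\alpha_L,\beta_L>0$ and $k_L$ such that, for all $k\ge k_L$ and $\eps\in(0,1]$,
\[
\alpha_L\Bigl(\frac1k+\log(1+k\eps)\Bigr)
\le\rpp_L(k,\eps)-C_L\le\rho_L(k,\eps)-C_L
\le\beta_L\Bigl(\frac1k+\log(1+k\eps)\Bigr),
\]
where $C_L=1+1/m(L-1)$. In particular, along any sequence with $k\to\infty$, either ratio converges to $C_L$ if and only if $k\eps\to0$.
\end{theorem}

The relevant measure of competition is thus $k\eps$, which compares a buyer's removal loss with optimal revenue \emph{per unit}. Table~\ref{tab} reports the limiting shares.

\begin{table}[ht]
\centering
\begin{tabular}{@{}ccccc@{}}
\toprule
$L$&$m(L-1)$&$C_L$&exact share&earlier guarantee\\
\midrule
1&$1$&$2$&$50.0\%$&$50.0\%$\\
2&$e$&$1.3679$&$73.1\%$&$73.1\%$\\
3&$e^2-e$&$1.2141$&$82.4\%$&$80.0\%$\\
4&$e^3-2e^2+e/2$&$1.1500$&$87.0\%$&$85.7\%$\\
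5&$8.6666\ldots$&$1.1154$&$89.7\%$&$88.9\%$\\
10&$18.666\ldots$&$1.0536$&$94.9\%$&$94.7\%$\\
\bottomrule
\end{tabular}
\caption{Limiting revenue shares $1/C_L$. The last column is from \citet{JL26b}.}\label{tab}
\end{table}

The next theorem lets the number of prices vary with the market. Its proof is in Appendix~\ref{app:uniform}.

\begin{theorem}[The number of prices needed]\label{thm:uniform}
For all $k,L\ge1$ and $\eps\in(0,1]$, the loss $\rho_L(k,\eps)-1$ lies between two absolute positive multiples of
\[
\frac{\log(2+k\eps)}L+\frac1{\sqrt k}.
\]
\end{theorem}

The seller can also give up control of the service order.

\begin{theorem}[Arbitrary arrivals]\label{thm:order}
For $k\ge3$, $L\ge1$, and $F\in\cF_k(\eps)$,
\[
\frac{\LPany_L(F)}{\Rstar(F)}\ge\frac1{C_L}-3\sqrt{\frac{\log k}k}-2k\eps.
\]
\end{theorem}

Since $\LPany_L\le\LP_L$, the limit $C_L$ and the condition $k\eps\to0$ in Theorem~\ref{thm:main} are also exact for $\Rstar/\LPany_L$.

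\subsection{The revenue bound and its sharpness}

Let $c_k:=1-k^ke^{-k}/k!$, so that $c_k\ge1-1/\sqrt{2\pi k}$.

\begin{proposition}[Finite-market guarantee]\label{prop:finite}
For all $k,L\ge1$ and $F\in\cF_k(\eps)$,
\[
\frac{\LP_L(F)}{\Rstar(F)}\ge\frac1{C_L}-\min\Bigl\{\frac{34L^2}k,\frac2{\sqrt k}\Bigr\}-2k\eps.
\]
\end{proposition}

\begin{proposition}[Sharpness]\label{prop:sharp}
Let $\eps\in(0,1]$.
\begin{enumerate}
\item For all $k$ and $L$, $\rpp_L(k,\eps)\ge c_kC_L$.
\item For each $L$ there are $\alpha>0$ and $k_L$, independent of $\eps$, such that $\rpp_L(k,\eps)\ge C_L+\alpha(1/k+\min\{1,k\eps\})$ for all $k\ge k_L$.
\item If $k\eps\ge100$, then $\rpp_L(k,\eps)\ge1+\log(k\eps)/(16L)-1/\sqrt k$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $z:=34L^2/k+2k\eps$. If $z\le1/4$, Proposition~\ref{prop:finite} and $C_L\le2$ give $\rho_L\le C_L+8z$, and $k\eps\le2\log(1+k\eps)$. If $z>1/4$, then $1/k+\log(1+k\eps)$ exceeds a positive constant depending only on $L$. Theorem~\ref{thm:uniform} then gives the upper bound.

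For the lower bound, Proposition~\ref{prop:sharp}(iii) gives $\rpp_L-C_L\ge\log(k\eps)/(16L)-2$. This suffices once $k\eps$ exceeds a constant depending only on $L$. Below that constant, use Proposition~\ref{prop:sharp}(ii).
\end{proof}

At a fixed stock, \citet{JL26b} bound the large-market ratio by $C_L^\star/c_k$ and ask whether this is sharp. For large $k$, Theorem~\ref{thm:main} shows that the true correction is of order $1/k$, whereas $1/c_k-1$ is of order $1/\sqrt k$. Appendix~\ref{app:fixed} rules out sharpness at every stock.

\begin{proposition}[Fixed stock]\label{prop:fixed}
For all $k,L\ge1$, $\lim_{\eps\downarrow0}\rho_L(k,\eps)<C_L/c_k$.
\end{proposition}

\section{Proof of the Revenue Guarantees}\label{sec:upper}

We represent uncertain purchases by giving the auxiliary seller a random stock. We first state this reduction and derive the guarantees, and then construct it.

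\subsection{The reduction to a random stock}

Let $G$ have the gamma distribution with mean and variance $k$, and put $g(\mu):=\E\min\{\mu,G\}$. This function is strictly increasing and strictly concave. It equals $\E\min\{k,\mathrm{Poi}(\mu)\}$, because both vanish at zero and have derivative $\Pr(G>\mu)$. In particular, $g(k)=c_kk$.

For a plan, let $Q(p)$ be the quantity in blocks priced above $p$. Selling up to $z$ units in decreasing price order earns $\Phi(z):=\int_0^\infty\min\{z,Q(p)\}\,dp$. Define
\[
\Vh_L(u):=\sup_{\text{plans}}\E\Phi(G)=\sup_{\text{plans}}\int_0^\infty g(Q(p))\,dp,
\]
where plans with $N>k$ are allowed. Since $Q\le N$ and $\int Q=b$, concavity gives
\begin{equation}\label{eq:gap}
\E\Phi(G)\ge b\,g(N)/N.
\end{equation}

\begin{proposition}[Reduction]\label{prop:reduction}
Let $k\ge2$ and $F\in\cF_k(\eps)$. There is a profile $u$ on $(0,B]$ with capacity $k$ such that:
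\begin{enumerate}
\item $B\ge(1-1/k)\Rstar$;
\item $\LP_L\ge\Vh_L(u)-2k\eps\Rstar$;
\item for every plan with $N\le k$ and every $\delta\in(0,1)$,
$\LPany_L\ge(1-\delta)(1-e^{-k\delta^2/2})(b-2k\eps\Rstar)$.
\end{enumerate}
\end{proposition}

\begin{proposition}[Inventory risk]\label{prop:risk}
For $k\ge2$, every profile with capacity $k$ satisfies
\[
\Vh_L(u)\ge\frac{(1-1/k)B}{C_L+8M^2/k}.
\]
\end{proposition}

Appendix~\ref{app:risk} proves Proposition~\ref{prop:risk} by averaging over both the shift and the lowest price.

\begin{proof}[Proof of Proposition~\ref{prop:finite} and Theorem~\ref{thm:order}]
Proposition~\ref{prop:finite} is trivial for $k=1$. For $k\ge2$, Propositions~\ref{prop:reduction}(i) and~\ref{prop:risk} give
\[
\frac{\Vh_L(u)}{\Rstar}\ge\frac{(1-1/k)^2}{C_L+8M^2/k}\ge\frac1{C_L}-\frac{2+8M^2}k\ge\frac1{C_L}-\frac{34L^2}k.
\]
The plan in~\eqref{eq:goodplan} has $b=B/C_L$ and $N\le k$. By~\eqref{eq:gap}, it also gives $\Vh_L(u)/\Rstar\ge(1-1/k)c_k/C_L\ge1/C_L-2/\sqrt k$. Now apply Proposition~\ref{prop:reduction}(ii).

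For Theorem~\ref{thm:order}, apply Proposition~\ref{prop:reduction}(iii) to the same plan with $\delta=\sqrt{\log k/k}$. The resulting share is at least $1/C_L-\delta-k^{-1/2}-1/k-2k\eps$, and $1/k\le k^{-1/2}\le\delta$.
\end{proof}

\subsection{Selecting revenue opportunities}

An \emph{opportunity} of buyer $i$ is a quantile $q>0$ with revenue $r=R_i(q)>0$, reference price $w=r/q$, and a weight $\omega>0$. The weights of each buyer sum to at most one.

\begin{lemma}[The benchmark]\label{lem:benchmark}
Let $F\in\cF_k(\eps)$, $K:=\max\{k-1,1/2\}$, and $\gamma:=2\eps\Rstar$. There are a threshold $a\ge0$ and finitely many opportunities such that
\[
\sum\omega q\le K,\qquad B:=\sum\omega r\ge\max\Bigl\{aK,\frac Kk\Rstar\Bigr\},\qquad aq\le r\le aq+\gamma\ \text{ for each opportunity}.
\]
The same holds for any $K\in(0,k)$ with $\gamma:=\eps\Rstar k/(k-K)$.
\end{lemma}

\begin{proof}
Let $a$ be the smallest nonnegative number with $\sum_i\Pr(Y_i>a)\le K$. Let $q_i^-$ and $q_i^+$ be the smallest and largest maximizers of $\bar R_i(q)-aq$. The maximum is $\E(Y_i-a)_+$. The curve $R_i$ is upper semicontinuous (at zero, by the finite mean), so it agrees with $\bar R_i$ at both points.

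We have $q_i^-=\Pr(Y_i>a)$. If $a>0$, then $q_i^+=\Pr(Y_i\ge a)$, and minimality of $a$ gives $\sum_iq_i^+\ge K$. In that case, give $q_i^-$ and $q_i^+$ weights summing to one so that $\sum\omega q=K$. If $a=0$, give $q_i^-$ weight one. Discard points with zero weight or revenue. In either case,
\[
B=aK+\sum_i\E(Y_i-a)_+,\qquad\Rstar\le ak+\sum_i\E(Y_i-a)_+\le\frac kKB.
\]

Each opportunity has $r-aq=\E(Y_i-a)_+$. By~\eqref{eq:pivotal} and independence,
\[
\eps\Rstar\ge\Pr(T_i\le a)\,\E(Y_i-a)_+.
\]
The event $T_i\le a$ says that at most $k-1$ other buyers have marginal revenue above $a$. Their number is a sum of independent Bernoulli variables with mean at most $K$. Markov's inequality gives $\Pr(T_i\le a)\ge1-K/k$. This proves the last assertion and the case $k=1$.

For $k\ge2$ and $K=k-1$, we use the theorem of \citet{JS68}: if a sum of independent Bernoulli variables has an integer mean, that integer is a median. Adding Bernoulli variables until the mean is $k-1$ gives $\Pr(T_i\le a)\ge1/2$.
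\end{proof}

\begin{lemma}[Demand at a lower price]\label{lem:demand}
For an opportunity of buyer $i$ and $0<p\le w$,
\[
D_i(p)\ge\frac r{p+r-pq}=\frac{r/p}{1+r(1/p-1/w)}\ge q.
\]
For the opportunities of Lemma~\ref{lem:benchmark} and $p\in[a,w]$, it follows that $D_i(p)\ge r/(p+\gamma)$.
\end{lemma}

\begin{proof}
Put $t:=r/(p+r-pq)\in[q,1]$. If $q=1$, then $D_i(p)=1$. Otherwise $t<1$, and quasi-regularity gives $R_i(t)\ge(1-t)r/(1-q)=pt$. Hence $D_i(p)\ge t$. For $p\ge a$, we have $r-pq\le r-aq\le\gamma$.
\end{proof}

The first inequality is the chord bound of \citet{JL26b}. The second is the source of the linear rate. The buyer demands at least as much as an auxiliary buyer who pays a fee $\gamma$ on each unit, and at most $k$ units bear the fee.

\subsection{Turning plans into offers}

\begin{lemma}[Uncertain purchases]\label{lem:purchases}
Let $W_i\ge0$ be independent potential payments, and put $Q(p):=\sum_i\Pr(W_i>p)$.
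\begin{enumerate}
\item The expected sum of the $k$ largest $W_i$ is at least $\int_0^\infty g(Q(p))\,dp$. If $Q(0)\le k$, this is at least $c_k\sum_i\E W_i$.
\item If $Q(0)\le(1-\delta)k$, serving the positive payments in any order, even one that depends on them, collects at least $(1-e^{-k\delta^2/2})\sum_i\E W_i$ in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the $k$ largest payments is $\int_0^\infty\min\{k,X_p\}\,dp$, where $X_p$ counts the payments above $p$. A Bernoulli variable is below the Poisson variable with the same mean in the convex order, and independent sums preserve this order. Thus $\E\min\{k,X_p\}\ge g(Q(p))$. Concavity of $g$ completes~(i).

For~(ii), buyer $i$ is served in every order if fewer than $k$ other payments are positive. This event is independent of $W_i$. By Chernoff's bound, it fails with probability at most $((1-\delta)e^\delta)^k\le e^{-k\delta^2/2}$.
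\end{proof}

We obtain such payments by the following \emph{offer lottery}. Split each opportunity's weight into portions, possibly discarding some. Give a portion of weight $\omega'$ a positive price $p$ from a list of $L$ prices and a target demand $z\le D_i(p)$. Independently across buyers, select at most one portion for buyer $i$, choosing this one with probability $\omega'z/D_i(p)$, and offer its price. The portion then produces the payment $p$ with probability exactly $\omega'z$. Every outcome uses at most $L$ prices, and some outcome earns at least the average. The bounds of Lemma~\ref{lem:purchases} therefore apply to $\LP_L$ and $\LPany_L$, respectively.

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Treat each opportunity in Lemma~\ref{lem:benchmark} as a budget $\omega r$ with value $w$. The resulting profile has $\int u=\sum\omega q\le k$ and satisfies~(i).

A plan divides the budgets among its blocks, and a portion in block $\ell$ has $a\le p_\ell\le w$. Give that portion the target $r/(p_\ell+\gamma)$, as Lemma~\ref{lem:demand} permits. The lottery's expected demand in block $\ell$ is then the planned quantity times $p_\ell/(p_\ell+\gamma)$.

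By Lemma~\ref{lem:purchases}(i), $\LP_L$ is at least the expected revenue from selling up to $G$ units out of these reduced quantities. One feasible way to do so is to sell the fraction $p_\ell/(p_\ell+\gamma)$ of what the plan would sell in each block. Since $p_\ell^2/(p_\ell+\gamma)\ge p_\ell-\gamma$, this earns at least $\Phi(G)-\gamma G$. Taking expectations proves~(ii).

If $N\le k$, the lottery has total expected demand at most $k$ and total expected payment at least $b-\gamma k$. Multiply all targets by $1-\delta$ and apply Lemma~\ref{lem:purchases}(ii) to obtain~(iii).
\end{proof}

\section{Markets Attaining the Rates}\label{sec:lower}

We prove Proposition~\ref{prop:sharp}. The first two parts start from the hardest profile and add a small group of buyers just above its lowest value. This group raises the benchmark, but an $L$-price seller cannot profit from it. She is prevented either by inventory risk or by the spending that individually large buyers withdraw when they are pooled.

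\subsection{A perturbed market}

Use $\theta$, $A$, and $S$ from Lemma~\ref{lem:paths}. Put $\lambda:=k/(1-S)$, so that
\[
k\le\lambda\le Mk,\qquad k+\lambda S=\lambda,\qquad k+\lambda A=\lambda C_L.
\]
Choose an integer $n\ge8M$ and numbers $\tau,\eta\ge0$ with
\[
r:=\frac\lambda n\le\min\Bigl\{\frac12,k\eps\Bigr\},\qquad\tau\le\frac1{4M},\qquad\eta\le\frac1{4M^2}.
\]
There are $n+\lfloor\tau n\rfloor$ \emph{premium} buyers. Set $\theta_i:=(1-1/n)\theta(i/n)$ for $i\le n$, and $\theta_i:=\eta$ for the rest. Put $w_i:=1/(1-\theta_i)$ and $q_i:=r/w_i$. Buyer $i$ has the triangular revenue curve joining $(0,0)$, $(q_i,r)$, and $(1,0)$. With $\vartheta(p):=1-1/p$, her expected payment at a price $0<p\le w_i$ is
\begin{equation}\label{eq:triangle}
pD_i(p)=\frac r{1+r(\theta_i-\vartheta(p))}\le r,
\end{equation}
and she rejects higher prices. Add $k+1$ \emph{baseline} buyers with deterministic value one.

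All distributions are regular. Removing a baseline buyer costs nothing, and by~\eqref{eq:pivotal} removing a premium buyer costs at most $r$. Since $\Rstar\ge k$, the market lies in $\cF_k(\eps)$.

Offer each premium buyer $w_i$ and each baseline buyer the price one. Revenue is $k$ plus the markups $w_i-1$ of the premium buyers served. Since $\frac1n\sum_{i\le n}\theta_i\ge A-2/n$, the potential markups have expected total $r\sum_i\theta_i\ge\lambda(A+\tau\eta-3/n)$. Expected premium demand is at most $\lambda(1-A+2/n+\tau)\le k(1-1/(2M))$. Lemma~\ref{lem:purchases}, applied to the markups, gives
\begin{equation}\label{eq:personal}
\LP_\infty\ge\max\{c_k,1-e^{-k/(8M^2)}\}\,\lambda\,(C_L+\tau\eta-3/n).
\end{equation}

\subsection{Bounding every short price list}

\begin{lemma}\label{lem:short}
We have $\LP_L\le\lambda$ in each of the following cases:
\begin{enumerate}[label=(\alph*)]
\item $\tau=\eta=0$;
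\item $\tau=\eta=1/(24M\sqrt k)$ and $k\ge4M^2$;
\item $\tau=r/(8M)$ and $\eta=1/(4M^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an assignment. Call a price \emph{low} if $p\le1$, \emph{middle} if $0<\vartheta(p)\le\eta$, and \emph{high} if $\vartheta(p)>\eta$. Let $I$ be the set of buyers offered a price $p_i\in(1,w_i]$, and let $h$ be the number of high prices. Only the first $n$ premium buyers can accept a high price.

Place the height $\vartheta(p_i)$ over $((i-1)/n,i/n]$ for each $i\in I$ with a high price. This height is at most $\theta(i/n)$, so the resulting region lies in a union of $h$ rectangles under $\theta$. Thus
\begin{equation}\label{eq:markup}
\sum_{i\in I}(p_i-1)D_i(p_i)\le r\sum_{i\in I}\vartheta(p_i)\le\lambda(S_h+2\eta),
\end{equation}
and the term $2\eta$ can be dropped if there is no middle price.

If all prices are high, revenue is at most $nr=\lambda$. Suppose next that a low price is used. Revenue is at most $k$ plus the left side of~\eqref{eq:markup}. Without a middle price, $h\le j$. With one, $h\le j-1$, and $S_{j-1}+2\eta\le S$ by Lemma~\ref{lem:paths}. Either way, revenue is at most $k+\lambda S=\lambda$. This settles case~(a), where no middle price exists.

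It remains to consider a list with a middle price and no low price, so that $h\le j$. Let $X$ be the number of acceptances, $\mu:=\E X$, and $\Pi:=\sum_{i\in I}p_iD_i(p_i)\le\lambda(1+\tau)$. Each unserved acceptance loses at least one dollar, so revenue is at most $\Pi-\E(X-k)_+$.

\emph{Case (b).} If $\mu\le k-2\lambda\eta$, then~\eqref{eq:markup} gives $\Pi\le\mu+\lambda(S+2\eta)\le\lambda$. Otherwise $\mu\ge k-\sqrt k/12\ge k/2$. Each acceptance probability is at most $r\le1/2$, so the variance of $X$ is $\sigma^2\ge k/4\ge1$. Since $\E(X-\mu)^4\le3\sigma^4+\sigma^2\le4\sigma^4$, H\"older's inequality gives $\E|X-\mu|\ge\sigma/2$. Therefore
\[
\E(X-k)_+\ge\tfrac12\E|X-\mu|-\frac{\sqrt k}{12}\ge\frac{\sqrt k}8-\frac{\sqrt k}{12}\ge\lambda\tau,
\]
and revenue is at most $\lambda$.

\emph{Case (c).} For $i\le n$, put $\delta_i:=\theta_i-\vartheta(p_i)$ if $i\in I$, and $\delta_i:=\theta_i$ otherwise. Then $\delta_i\in[0,1]$, and by~\eqref{eq:triangle} buyer $i$ pays at most $r(1-r\delta_i/2)$ in expectation. By~\eqref{eq:markup},
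\[
\frac1n\sum_{i\le n}\delta_i\ge A-\frac2n-S-2\eta\ge\frac1{4M}.
\]
Hence $\Pi\le\lambda(1-r/(8M)+\tau)=\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Part~(i) follows from~\eqref{eq:personal} and case~(a) as $n\to\infty$.

For~(ii), take $k\ge192M^3$. In case~(b), the gain $\tau\eta-3/n$ tends to $1/(576M^2k)$ as $n\to\infty$. In case~(c), choose the smallest $n$ with $r\le\min\{1/2,k\eps\}$. Then $n\ge2k\ge8M$ and $r\ge\min\{1,k\eps\}/4$, and the gain is at least $r/(32M^3)-3r/k\ge r/(64M^3)$. Thus
\[
\rpp_L(k,\eps)\ge\bigl(1-e^{-k/(8M^2)}\bigr)\left(C_L+\max\Bigl\{\frac1{576M^2k},\frac{\min\{1,k\eps\}}{256M^3}\Bigr\}\right).
\]
Once $k$ exceeds a constant depending only on $L$, the first factor costs at most half of the maximum.

For~(iii), we truncate the standard harmonic example. Put $h:=\lceil\sqrt{k/\eps}\rceil$ and $H:=\log(k/h)$. Then $h\ge\max\{1/\eps,\sqrt k\}$ and $H\ge\log(\sqrt{k\eps}/2)\ge\max\{\log5,\frac14\log(k\eps)\}$. Take buyers with deterministic values $1/i$ for $h<i\le k$. Both benchmarks equal
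\[
\sum_{h<i\le k}\frac1i\ge H-\frac1h\ge(1-k^{-1/2})H\ge1.
\]
Removal losses are at most $1/h\le\eps$, so the market lies in $\cF_k(\eps)$.

We may assume that the prices are $1/i_\ell$, with $h=i_0\le i_1\le\dots\le i_L\le k$. They earn at most $\sum_\ell(1-i_{\ell-1}/i_\ell)\le L(1-e^{-H/L})$, by the inequality of arithmetic and geometric means. Since $z/(1-e^{-z})\ge1+z/2$, the ratio is at least $(1-k^{-1/2})(1+H/(2L))\ge1+H/(4L)-k^{-1/2}$.
\end{proof}

\section{Discussion}

The three sources of loss have different sizes. Pooling costs exactly $1/m(L-1)$ in the limiting ratio. Dependence on individual buyers adds a term that is linear in $k\eps$ while that product is small, and logarithmic afterward. Uncertain purchases add only a term of order $1/k$ for a fixed price list, because the markets in which pooling is most costly have ample demand at the lowest price. The larger term $1/\sqrt k$ in Theorem~\ref{thm:uniform} comes from other markets, in which even unrestricted posted prices fall short of an auction.

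Some finer questions remain. We have not determined the best coefficients in Theorem~\ref{thm:main}, and its lower bound requires $k$ to be large relative to $L$. The exact ratio at a given small stock is unknown for $L\ge2$. We also do not claim that the dependence on $k$ in Theorem~\ref{thm:order} is optimal.

\appendix

\section{Inventory Risk in the Auxiliary Market}\label{app:risk}

\begin{proof}[Proof of Proposition~\ref{prop:risk}]
Fix $V>\Vh_L(u)\,k/(k-1)$. It suffices to show that $B\le(C_L+8M^2/k)V$, so assume $B>C_LV$. Put $\Theta:=Vu(V)$ and $u^*:=u(C_LV)$.

\emph{Step 1: $\Theta>k/2$.} The plan with the single block $(0,V]$ earns $V\,\E\min\{1,G/\Theta\}$. If $\Theta\le k/2$, this is at least
\[
V\bigl(1-\E(1-2G/k)_+\bigr)\ge V\bigl(1-\E(1-G/k)^2\bigr)=V(1-1/k)>\Vh_L(u),
\]
which is impossible.

\emph{Step 2: a large benchmark leaves spare stock.} Consider the shifted plan with scale $V$. Draw its shift $s$ uniformly from $(0,1)$ and, independently, its endpoint $b$ uniformly from $(V,C_LV]$. Put
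\[
x:=u(b)(b-V),\qquad\xi:=k+x-N=k-N_0(s)-u(b)Vd(s),
\]
using~\eqref{eq:shifted}. Thus $\xi$ is the stock left after collecting $V$ dollars. The range of $b$ has length $V/M$, so~\eqref{eq:average} gives
\begin{equation}\label{eq:spare}
\E\xi=k-\int_{V/M}^Vu-\int_V^{C_LV}u\ge\int_{C_LV}^Bu\ge u^*(B-C_LV).
\end{equation}

\emph{Step 3: no plan has much spare stock.} Let $f(N):=\E(N-G)_+$, an increasing bijection of $[0,\infty)$. Define $\chi$ by $\chi(f(N)):=\E(G-N)_+=k-N+f(N)$. Then $\chi$ is nonnegative and nonincreasing, with $\chi(0)=k$. For an independent copy $G'$ of $G$,
\[
\int_0^\infty\chi=\int_0^\infty\E(G-N)_+\,\Pr(G'<N)\,dN=\tfrac12\E\bigl[(G-G')_+^2\bigr]=\frac k2.
\]
Put $\psi(s):=\E\bigl(1-G/(k-\Theta d(s))\bigr)_+$ if $j\ge1$ and $\Theta d(s)<k$, and $\psi(s):=0$ otherwise. We claim that every $s$ and $b$ satisfy
\begin{equation}\label{eq:xi}
\xi\le\chi\bigl(u(V)(b-V-V\psi(s))_+\bigr)+u^*V\psi(s).
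\end{equation}
This is clear if $\xi\le0$. If $\xi>0$, then $N_0(s)<k-\Theta d(s)$. For every stock $z$,
\[
\Phi(z)\ge b-\frac{(N-z)_+}{u(b)}-V\Bigl(1-\frac z{N_0(s)}\Bigr)_+,
\]
where the last term is absent for $j=0$. Indeed, for $z\ge N_0(s)$ only the last block is rationed. For $z<N_0(s)$, the first $j$ blocks, whose revenue is at most $V$, keep at least the fraction $z/N_0(s)$ of it. Taking $z=G$ and using $\E\Phi(G)<V$ gives
\[
f(N)\ge u(b)\bigl(b-V-V\psi(s)\bigr)=x-u(b)V\psi(s).
\]
Since $\xi=\chi(f(N))+x-f(N)$ and $u(V)\le u(b)\le u^*$, this proves~\eqref{eq:xi}.

\emph{Step 4: averaging.} Averaging~\eqref{eq:xi} over $b$ gives
\[
\E[\xi\mid s]\le\frac MV\Bigl(kV\psi(s)+\frac k{2u(V)}\Bigr)+u^*V\psi(s)\le(Mk+u^*V)\psi(s)+M,
\]
by Step~1. For $j\ge1$, \eqref{eq:renewal} shows that $k-\Theta d(s)$ has density at most $M/\Theta$. Hence
\[
\E\psi(s)\le\frac M\Theta\,\E\int_0^k\Bigl(1-\frac Gz\Bigr)_+dz\le\frac M\Theta\cdot\frac{\E(k-G)^2}k\le\frac{2M}k.
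\]
Combine these bounds with~\eqref{eq:spare} and divide by $u^*V\ge\Theta>k/2$. We obtain
\[
\frac BV-C_L\le\frac{2M}k+\frac{2(2M^2+M)}k\le\frac{8M^2}k.\qedhere
\]
\end{proof}

\section{Bounds Uniform in the Number of Prices}\label{app:uniform}

This appendix proves Theorem~\ref{thm:uniform}. All implied constants are absolute.

\subsection{The upper bound}

Take the opportunities of Lemma~\ref{lem:benchmark} with $K=\max\{k-1,1/2\}$, and rescale values so that $B=k$. Since $k/K\le2$, we have $a\le2$ and $\gamma\le4k\eps$. Every opportunity therefore has $r\le\Gamma:=2+4k\eps$. Put $H:=2+\log_2\Gamma$. For an integer $J\ge4$, use the at most $JH$ prices
\[
\{i/J:1\le i\le J\}\cup\{2^{i/J}:1\le i\le J\log_2\Gamma\}\cup\{\Gamma J/i:1\le i\le J\}.
\]
Round each reference price $w$ down to a listed price $p$, discarding the opportunity if $w<1/J$.

If $w\le\Gamma$, rounding loses at most $\max\{1,w\}/J$ per unit, including when the opportunity is discarded. Use the target $z=q$. The expected payment is at least $r-(q+r)/J$.

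If $w>\Gamma$, then $1/p-1/w\le1/(\Gamma J)$. Lemma~\ref{lem:demand} permits the target $z=r/(p(1+1/J))$. The expected payment is at least $r-r/J$, and $z\le r/p\le q+r/J$.

Total expected payment is thus at least $B(1-2/J)$, and total expected demand is at most $k(1+1/J)$. Divide all targets by $1+1/J$ and use the offer lottery with Lemma~\ref{lem:purchases}(i). If $L\ge4H$, the choice $J=\lfloor L/H\rfloor$ gives
\[
\rho_L(k,\eps)\le\frac k{Kc_k}\cdot\frac{J+1}{J-2}=1+O\Bigl(\frac HL+\frac1{\sqrt k}\Bigr).
\]
If $L<4H$, take $J=4$ and keep the $L$ prices with the largest expected payments. They carry at least the fraction $L/(4H)$ of the total, so $\rho_L(k,\eps)=O(H/L)$. Since $H=O(\log(2+k\eps))$, the upper bound follows.

\subsection{The lower bound}

Proposition~\ref{prop:sharp}(i) and $M\le2L$ give $\rho_L-1\ge1/(2L)-1/\sqrt k$. Together with Proposition~\ref{prop:sharp}(iii), this shows that $\rho_L-1+1/\sqrt k=\Omega(\log(2+k\eps)/L)$. It remains to prove $\rho_L-1=\Omega(1/\sqrt k)$.

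Take $n>k$ identical buyers and put $q:=k/n$. For $w>2$, give each the concave revenue curve $R(x)=\min\{wx,q+x,2q\}$. Marginal revenue equals $w$ with probability $q/(w-1)$ and is at least one with probability $q$. Thus $\Rstar\ge g(k)\ge k/2$ and $\Delta_i\le2q$, so the market lies in $\cF_k(\eps)$ when $n\ge4/\eps$. The top marginal revenue adds an amount tending to $k$ as $w\to\infty$. Hence
\[
\liminf_{w\to\infty}\Rstar\ge k+g(k)=2k-\tfrac12\E|G-k|.
\]

Fix any price vector and put $x_i:=\min\{D_i(p_i),q\}$. If stock remains when buyer $i$ is reached, she pays at most $q+x_i$ in expectation. Lowering all acceptance probabilities to $x_i$ only raises the chance that stock remains. Let $\pi_i$ be this raised chance, and let $X$ be the number of acceptances under the lowered probabilities. Then $\sum_i\pi_ix_i=\E\min\{k,X\}$ and $\sum_i(1-\pi_i)x_i=\E(X-k)_+$. Since $x_i\le q$, revenue is at most
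\[
\sum_i\pi_i(q+x_i)\le k-\E(X-k)_++\E\min\{k,X\}=2k-\E|X-k|.
\]
We can couple $X$ with a Poisson variable of mean $\mu:=\sum_ix_i$ at expected distance at most $\sum_ix_i^2\le kq$. Moreover, for an independent copy $G'$ of $G$,
\[
\E|\mathrm{Poi}(\mu)-k|=\mu+k-2g(\mu)=\E|G-\mu|\ge\tfrac12\E|G-G'|.
\]
Letting $w\to\infty$ and then $n\to\infty$ gives, for every $L$ and $\eps$,
\[
\rho_L(k,\eps)\ge1+\frac{\E|G-G'|-\E|G-k|}{4k}.
\]
The numerator is positive for each $k$ by the strict form of Jensen's inequality. By the central limit theorem, it is asymptotic to $(\sqrt2-1)\sqrt{2k/\pi}$. It is therefore $\Omega(\sqrt k)$. \qed

\section{The Bound at a Fixed Stock}\label{app:fixed}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
We first find $\delta>0$, depending only on $k$ and $L$, such that $\Vh_L(u)\ge(c_k+\delta)B/C_L$ for every profile with capacity $k$. Rescale money so that $B=C_L$. Put $b':=1+1/(2M)$, $u_0:=u(1)$, and $u_1:=u(b')$. The plan in~\eqref{eq:goodplan} ends at one and has
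\[
N\le k-\int_1^B(u-u_0)\le k-\frac{u_1-u_0}{2M}.
\]
Fix $\zeta\in(0,k/2)$. If $N\le k-\zeta$, then~\eqref{eq:gap} gives $\Vh_L(u)\ge g(k-\zeta)/(k-\zeta)>c_k$.

Otherwise $u_1-u_0\le2M\zeta$ and $k/2\le N\le u_0\le u_1\le2Mk$. Extend the last block to $b'$. For $p<1/u_1$, the quantity $Q(p)$ rises from $N$ to at least $N+k/(4M)$. For $p\ge1/u_0$ it is unchanged. In between, $g(Q(p))$ falls by at most $k$. By concavity of $g$, the revenue, which was at least $c_k$, rises by at least
\[
\frac{g(k+k/(4M))-g(k)}{2Mk}-\frac{8M\zeta}k.
\]
This is positive for a small $\zeta$ depending only on $k$ and $L$, which gives $\delta$.

Now apply Lemma~\ref{lem:benchmark} with any $K\in(0,k)$. The proof of Proposition~\ref{prop:reduction}(ii) gives $\LP_L\ge\Vh_L(u)-\gamma k$, so
\[
\frac{\LP_L}{\Rstar}\ge\frac Kk\cdot\frac{c_k+\delta}{C_L}-\frac{k^2\eps}{k-K}.
\]
Let $\eps\downarrow0$ and then $K\uparrow k$.
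\end{proof}

\begin{thebibliography}{99}

\bibitem[Alaei(2014)]{Alaei14}
Alaei, S. (2014). Bayesian combinatorial auctions: Expanding single buyer mechanisms to many buyers. \emph{SIAM Journal on Computing}, 43(2).

\bibitem[Alaei et~al.(2019)]{AHNPY19}
Alaei, S., Hartline, J., Niazadeh, R., Pountourakis, E., and Yuan, Y. (2019). Optimal auctions vs.\ anonymous pricing. \emph{Games and Economic Behavior}, 118.

\bibitem[Bergemann et~al.(2022)]{BCW22}
Bergemann, D., Castro, F., and Weintraub, G. (2022). Third-degree price discrimination versus uniform pricing. \emph{Games and Economic Behavior}, 131.

\bibitem[Bergemann and Schlag(2008)]{BS08}
Bergemann, D. and Schlag, K. (2008). Pricing without priors. \emph{Journal of the European Economic Association}, 6(2--3).

\bibitem[Chawla et~al.(2010)]{CHMS10}
Chawla, S., Hartline, J., Malec, D., and Sivan, B. (2010). Multi-parameter mechanism design and sequential posted pricing. In \emph{STOC}.

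\bibitem[Feller(1971)]{Feller71}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, volume~II, second edition. Wiley.

\bibitem[Feng and Jin(2025)]{FJ25}
Feng, Y. and Jin, Y. (2025). Beyond regularity: Simple versus optimal mechanisms, revisited. In \emph{FOCS}.

\bibitem[Hajiaghayi et~al.(2007)]{HKS07}
Hajiaghayi, M., Kleinberg, R., and Sandholm, T. (2007). Automated online mechanism design and prophet inequalities. In \emph{AAAI}.

\bibitem[Huang(2026)]{Huang26}
Huang, Z. (2026). How many prices suffice? Pricing in multi-unit combinatorial prophet inequalities. arXiv:2611.35365.

\bibitem[Jin et~al.(2022)]{JJLZ22}
Jin, Y., Jiang, S., Lu, P., and Zhang, H. (2022). Tight revenue gaps among multiunit mechanisms. \emph{SIAM Journal on Computing}, 51(5).

\bibitem[Jin and Li(2026a)]{JL26a}
Jin, Y. and Li, Y. (2026a). Anonymous pricing in large markets. arXiv:2601.16488.

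\bibitem[Jin and Li(2026b)]{JL26b}
Jin, Y. and Li, Y. (2026b). Coarse price discrimination. arXiv:2611.29933.

\bibitem[Jin et~al.(2019)]{JLQTX19}
Jin, Y., Lu, P., Qi, Q., Tang, Z.~G., and Xiao, T. (2019). Tight approximation ratio of anonymous pricing. In \emph{STOC}.

\bibitem[Jogdeo and Samuels(1968)]{JS68}
Jogdeo, K. and Samuels, S.~M. (1968). Monotone convergence of binomial probabilities and a generalization of Ramanujan's equation. \emph{Annals of Mathematical Statistics}, 39(4).

\bibitem[Malueg and Snyder(2006)]{MS06}
Malueg, D. and Snyder, C. (2006). Bounding the relative profitability of price discrimination. \emph{International Journal of Industrial Organization}, 24(5).

\bibitem[Myerson(1981)]{Myerson81}
Myerson, R. (1981). Optimal auction design. \emph{Mathematics of Operations Research}, 6(1).

\bibitem[Perez-Salazar et~al.(2022)]{PST22}
Perez-Salazar, S., Singh, M., and Toriello, A. (2022). The IID prophet inequality with limited flexibility. arXiv:2210.05634.

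\bibitem[Yan(2011)]{Yan11}
Yan, Q. (2011). Mechanism design via correlation gap. In \emph{SODA}.

\end{thebibliography}

\end{document}
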